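\documentclass[pre,aps,onecolumn]{revtex4}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}

\title{Eigenstate Correlations with Exponential Accuracy from Short-Time Behavior in Chaotic Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We express the eigenstate intensity correlations of a quantum map through its ensemble-averaged transition probabilities at short times. The map is arbitrary, apart from a Haar-random unitary kick on a subspace that every state reaches quickly. We prove that the smoothed probability follows a straight line once the non-universal transient has decayed, and that the intercept of this line is half the infinite-time limit. Two running averages then determine inverse participation ratios and cross-correlations with an error that is exponentially small in the cutoff time, and hence to all orders in the inverse dimension $1/N$. The ratio formula of Smith and Kaplan, which uses the same kind of input, is shown to have a bias of order $1/N$ for a single recurring state and of order one when many states recur.
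\end{abstract}

\maketitle

Random Matrix Theory (RMT) treats chaotic eigenstates as random vectors~\cite{mehta,berry}. Real systems depart from this picture whenever part of their early evolution is not random. A wave packet may return along an unstable periodic orbit~\cite{scar}, or it may need a finite time to diffuse across the sample~\cite{mirlin}. Early evolution is much cheaper to compute than eigenstates, so it is natural to ask how accurately it fixes their statistics.

Smith and Kaplan~\cite{sk09} proposed to multiply the RMT result by a ratio of short-time sums, one for the system and one for RMT. They later combined this prescription with approximate classical input and with correlation function bootstrapping~\cite{sk10,boot}. It also underlies the revival factor in the recent theory of quantum birthmarks~\cite{birthmark}. The prescription performs well numerically, but it is an interpolation between limits and comes with no error estimate. Exact averaged return probabilities are known for RMT itself, where the long-time value is twice the early one in the unitary class~\cite{echo}, and for a doorway state in a random background~\cite{doorway}. Related connections between correlations of equal and of different eigenfunctions appear in the nonlinear $\sigma$ model~\cite{mirlin}.

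Here we show that this factor of two survives arbitrary short-time dynamics, provided the early value is defined by extrapolation to $t=0$. The identity replaces the ratio formula by one whose error is provably exponentially small.

Let $U$ be a unitary map on an $N$-dimensional space, with eigenstates $|\xi\rangle$. For normalized states $|a\rangle$, $|b\rangle$, which may be equal, overlapping or orthogonal, we want the ensemble average of
\begin{equation}
P^{ab}=N\sum_\xi|\langle a|\xi\rangle|^2|\langle b|\xi\rangle|^2 .
\end{equation}
The case $a=b$ is the inverse participation ratio. Writing $U^t_{ab}=\langle a|U^t|b\rangle$, we take as input
\begin{equation}
p^{ab}(t)=\tfrac12\left(|U^t_{ab}|^2+|U^t_{ba}|^2\right)+\re\left[U^t_{aa}(U^t_{bb})^*\right].
\end{equation}
This is the time-domain quantity of Ref.~\cite{sk09}, symmetrized in $t\to-t$. For a non-degenerate spectrum its infinite-time average is $2P^{ab}/N$. Without time reversal symmetry, and for a cutoff $\tau\le N$, the ratio formula reads~\cite{sk10}
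\begin{equation}
\label{ratio}
P^{ab}_{\rm ratio}=\frac{\sum_{|t|\le\tau}\overline{p^{ab}(t)}}{1+(2\tau+1)/N+\tau(\tau+1)/N^2}\,,
\end{equation}
where the bar is the ensemble average.

A theorem requires a definite ensemble. We take any unitary $U_0$ and precede it by a Haar-random kick $W\in U(M)$ on an $M$-dimensional subspace:
\begin{equation}
\label{ens}
U=A+BWC,\qquad A=U_0(1-C^\dagger C),\qquad B=U_0C^\dagger .
\end{equation}
Here $C$ is an $M\times N$ matrix with $CC^\dagger=1$, and $C^\dagger C$ projects onto the kicked subspace. The matrix $A$ is the open map obtained by turning that subspace into a hole. Our only dynamical assumption is that the escape time
\begin{equation}
L=\sum_{t\ge0}\|A^t\|
\end{equation}
is finite, with $\|\cdot\|$ the operator norm. The class includes quantized maps with a randomized patch of phase space. It also includes the circular unitary ensemble conditioned on the first few steps of evolution of any given states. In that case $W$ acts on the complement of the visited subspace, and $L$ does not depend on $N$.

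We smooth the input by repeating a running average of integer length $\ell$ a total of $n$ times:
\begin{equation}
\label{filter}
\mathcal P^{ab}_n=\frac1{\ell^n}\sum_{t_1=0}^{\ell-1}\cdots\sum_{t_n=0}^{\ell-1}\overline{p^{ab}(t_1+\cdots+t_n)}\,.
\end{equation}
The weights are centered at the time $\bar t_n=n(\ell-1)/2$. Our main result is the following.

{\it There are absolute constants $K_0$, $K_1$ such that, for every ensemble (\ref{ens}) and every $\ell\ge K_0L$,
\begin{equation}
\label{line}
\left|\mathcal P^{ab}_n-\frac{\overline{P^{ab}}}{N}-\kappa^{ab}\,\bar t_n\right|\le K_1\ell^3\left(\frac23\right)^n
\qquad\text{for } 1\le n\le \frac{M}{5\ell},
\end{equation}
with a slope $\kappa^{ab}$ independent of $n$. Consequently, for $2n\ell\le M/5$,
\begin{equation}
\label{main}
\overline{P^{ab}}=N\left(2\mathcal P^{ab}_n-\mathcal P^{ab}_{2n}\right)+\mathcal E,
\qquad |\mathcal E|\le3K_1N\ell^3\left(\frac23\right)^n .
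\end{equation}}

Equation~(\ref{main}) uses only times below $\tau=2n\ell$. With $\ell$ of order $L$, an accuracy $\varepsilon$ requires $\tau=O[L\ln(NL/\varepsilon)]$, as long as this is below $M/5$. For fixed $L$ and $M\propto N$, a logarithmic cutoff therefore reaches any prescribed order in $1/N$, and a cutoff proportional to $N$ leaves an error exponentially small in $N$. The weights involve neither $A$ nor the kicked subspace. By linearity, $U_0$ and $C$ may themselves be random, independently of $W$, if the conditions on $L$ and $M$ hold for each realization. Spectral decomposition extends (\ref{main}) to $P^{\alpha\beta}=N\sum_\xi\langle\xi|\hat\alpha|\xi\rangle\langle\xi|\hat\beta|\xi\rangle$ for self-adjoint probes, with the error multiplied by their trace norms.

In RMT, $\overline{p^{ab}(t)}=(1+|\langle a|b\rangle|^2)(1+t/N)/(N+1)$ for $1\le t\le N$~\cite{sk09}, and $N$ times the intercept is the familiar value of $\overline{P^{ab}}$. The result also shows what (\ref{ratio}) measures. Suppose that the unsmoothed $\overline{p^{ab}(t)}$ equals $p_0+\kappa|t|$ plus a transient that has ended by time $\tau$ and has sum $\Sigma$. Then (\ref{ratio}) is the weighted mean of $\Sigma$, $Np_0$ and $N^2\kappa$, with weights $1$, $(2\tau+1)/N$ and $\tau(\tau+1)/N^2$. The three numbers coincide in RMT. In general the correct one is $Np_0$, whereas for $\tau\ll N$ almost all the weight falls on $\Sigma$.

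We now prove (\ref{line}). Averaging over the phase in $|v\rangle=|a\rangle+e^{i\varphi}|b\rangle$ turns $p^{vv}$ into $p^{aa}+4p^{ab}+p^{bb}$, and turns $P^{vv}$ into the same combination of the $P$'s. Both are quartic in $v$, and $\|v\|\le2$, so it suffices to treat $a=b$. We therefore study
\begin{equation}
\mathcal L(z)=\sum_{t\ge0}e^{-zt}\,\overline{|U^t_{aa}|^2},\qquad \re z>0 .
\end{equation}
The plan is to write $\mathcal L$ as an exact double integral and to read off both the long-time limit and the intercept from it.

The first ingredient is the scattering matrix $S$ of the open map~\cite{fs}. For $w=e^{i\theta-z/2}$ and $\tilde w=e^{-i\theta-z/2}$ define
\begin{equation}
\begin{aligned}
R&=(1-wA)^{-1}, & S&=wCRB, & V&=wCR|a\rangle\langle a|RB,\\
\tilde R&=(1-\tilde wA^\dagger)^{-1}, & \tilde S&=\tilde wB^\dagger\tilde RC^\dagger, & \tilde V&=\tilde wB^\dagger\tilde R|a\rangle\langle a|\tilde RC^\dagger .
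\end{aligned}
\end{equation}
From $C^\dagger C=1-A^\dagger A$ and $BB^\dagger=1-AA^\dagger$ we get
\begin{equation}
\label{ward}
\begin{aligned}
w\tilde w\,\tilde RC^\dagger CR&=R+\tilde R-1-(1-w\tilde w)\tilde RR,\\
w\tilde w\,RBB^\dagger\tilde R&=R+\tilde R-1-(1-w\tilde w)R\tilde R .
\end{aligned}
\end{equation}
Since $B^\dagger A=0$, we have $B^\dagger RB=1$, and the first identity gives
\begin{equation}
\label{ss}
1-\tilde SS=(1-w\tilde w)B^\dagger\tilde RRB .
\end{equation}
For $\tilde w=w^*$ the matrix $B^\dagger\tilde RRB$ is at least $1$. Thus $S$ is unitary for $|w|=1$, while $\|S\|\le|w|$ and $\|\tilde S\|\le|\tilde w|$ inside the unit disk. Let a prime denote $R$, $S$ or $V$ evaluated at $w'=1/\tilde w=e^{i\theta+z/2}$, which is allowed for small $z$. Equations (\ref{ward}) and (\ref{ss}) at $w'\tilde w=1$, together with $CA^\dagger=0$ and $A^\dagger B=0$, give
\begin{equation}
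\label{prime}
\tilde S=S'^{-1},\qquad S'B^\dagger\tilde R=w'CR',\qquad \tilde w\tilde RC^\dagger S'=R'B,\qquad S'\tilde VS'=V' .
\end{equation}

The spectrum of $U$ is almost surely non-degenerate. Indeed, the multiplicity of its eigenvalue $e^{-i\theta}$ equals that of the eigenvalue $1$ of $WS$ at $w=e^{i\theta}$. For almost every $W$, the matrix $WS$ has simple spectrum at $\theta=0$, and hence by analyticity at all but finitely many $\theta$. So only finitely many phases $\varphi$ make the kick $e^{i\varphi}W$ produce a degenerate $U$, and Haar measure is invariant under such phases.

The second ingredient is an average over $W$. The resulting integral is of Efetov's type~\cite{efetov}, as obtained for the unitary group by Zirnbauer~\cite{zirnbauer}. We derive it by a Schur function expansion in the spirit of Fyodorov and Khoruzhenko~\cite{fk}. Let $s_{(i|j)}$ be the Schur function of the hook with arm $i$, leg $j<M$, and $k=i+j+1$ boxes. We use the standard identities~\cite{macdonald}
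\begin{gather*}
\Tr X^k=\sum_{i+j+1=k}(-1)^js_{(i|j)}(X),\qquad s_{(i|j)}(1)=\frac{(M+i)!}{k\,i!\,j!\,(M-j-1)!},\\
\frac{\det(1+vT)}{\det(1-uT)}=1+(u+v)\sum_{i,j}s_{(i|j)}(T)\,u^iv^j,
\end{gather*}
and the orthogonality relation $\overline{s_\lambda(XW)s_{\lambda'}(W^\dagger\tilde X)}=\delta_{\lambda\lambda'}s_\lambda(\tilde XX)/s_\lambda(1)$. For $\|X\|,\|\tilde X\|<1$ and $T=\tilde XX$, expanding the logarithms gives
\begin{equation}
F(T)\equiv\overline{\Tr\ln(1-XW)\,\Tr\ln(1-W^\dagger\tilde X)}=\sum_{i,j}\frac{i!\,j!\,(M-j-1)!}{k\,(M+i)!}\,s_{(i|j)}(T).
\end{equation}
The coefficient in this sum equals $\int_0^1du\int_0^\infty dv\,\phi\,(1-u)^M(1+v)^{-M}$, with $\phi=u^iv^j/(u+v)$. To check this, use $\partial_u(u\phi)+\partial_v(v\phi)=k\phi$ and integrate by parts. Then $k$ times the integral becomes the product of beta functions $M\int_0^1u^i(1-u)^{M-1}du\int_0^\infty v^j(1+v)^{-M-1}dv$. Summing under the integral and setting $\lambda_1=u/(1-u)$, $\lambda_2=v/(1+v)$, we find
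\begin{equation}
\label{F}
F(T)=\int_0^\infty\!d\lambda_1\int_0^1\!\frac{d\lambda_2}{(\lambda_1+\lambda_2)^2}
\left[\frac{\det(1-\lambda_2+\lambda_2T)}{\det(1+\lambda_1-\lambda_1T)}-\frac{(1-\lambda_2)^M}{(1+\lambda_1)^M}\right].
\end{equation}
The sum and integral converge locally uniformly for $\|T\|<1$, so we may differentiate under them.

The resolvent identity gives $\langle a|(1-wU)^{-1}|a\rangle=R_{aa}-\partial_\epsilon\Tr\ln[1-(S+\epsilon V)W]$, and the last term has zero mean. All source derivatives are taken at zero. We multiply by the corresponding expression for $(1-\tilde wU^\dagger)^{-1}$ and average over $\theta$, which selects equal powers of $U$ and $U^\dagger$:
\begin{equation}
\label{L}
\mathcal L(z)=\left\langle R_{aa}\tilde R_{aa}+\partial_\epsilon\partial_{\tilde\epsilon}F\big[(\tilde S+\tilde\epsilon\tilde V)(S+\epsilon V)\big]\right\rangle_\theta .
\end{equation}
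For small $z$, (\ref{prime}) shows that $(\tilde S+\tilde\epsilon\tilde V)^{-1}=S'-\tilde\epsilon V'+O(\tilde\epsilon^2)$. We extract the factor $\tilde S+\tilde\epsilon\tilde V$ from both determinants in (\ref{F}), put $\mu=z(1+2\lambda_1)$ and $\nu=z(1-2\lambda_2)$, and rescale both sources by $2z$. This yields
\begin{equation}
\label{LJ}
\mathcal L(z)=\left\langle R_{aa}\tilde R_{aa}+\frac1{4z^2}\int_z^{z\cdot\infty}\!d\mu\int_{-z}^z\!d\nu\,\frac{J(\mu,\nu,z)}{\mu-\nu}\right\rangle_\theta,
\qquad J=\frac1{\mu-\nu}\,\partial_\epsilon\partial_{\tilde\epsilon}\frac{D(\nu)}{D(\mu)},
\end{equation}
where
\begin{equation}
\label{D}
D(\mu)=\det\big[Y(\mu)-\epsilon(\mu-z)V-\tilde\epsilon(\mu+z)V'\big],\qquad
Y(\mu)=\frac{S'+S}{2}+\mu\,\frac{S'-S}{2z}.
\end{equation}

The factor of two will follow from three properties of $J$.

(i) $J$ is regular at $\mu=\nu$, because $D(\nu)/D(\mu)=1$ there for all values of the sources.

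(ii) $J$ is even in $z$ at fixed $\mu$ and $\nu$. Reversing $z$ exchanges primed and unprimed quantities, and in (\ref{D}) this merely exchanges the two sources.

(iii) $J(0,\nu,0)=0$. To see this, let $R_0$ be the value of $R$ at $z=0$, and put $G=R_0B$ and $Q=G^\dagger G$. At $z=0$, (\ref{ss}) gives $Y(\mu)=S(1+\mu Q/2)$, and $V'=V$ has rank one. Using (\ref{prime}),
\begin{equation}
D(\mu)=\det Y(\mu)\,[1-(\epsilon+\tilde\epsilon)\mu g(\mu)],\qquad g(\mu)=\langle a|G(1+\mu Q/2)^{-1}G^\dagger|a\rangle .
\end{equation}
Therefore
\begin{equation}
\label{J0}
J(\mu,\nu,0)=2\mu g(\mu)\,\frac{\mu g(\mu)-\nu g(\nu)}{\mu-\nu}\,\frac{\det(1+\nu Q/2)}{\det(1+\mu Q/2)},
\end{equation}
which vanishes at $\mu=0$.

We also need bounds on $J$. Until the end of the proof, constants in $O(\cdot)$ are absolute. Let $\delta=L/\ell\le1/K_0$ and $|z|,|\mu|,|\nu|\le200/\ell$. Since $\|R_0\|\le L$, (\ref{ward}) gives $\|G\|^2,\|CR_0\|^2\le2L$, so $1\le Q\le2L$. The matrices $R$ and $R'$ equal $R_0$, and $\tilde R$ equals $R_0^\dagger$, up to commuting factors $1+O(\delta)$. Hence $V$, $V'$ and $\tilde V$ have norm $O(L)$. Equation (\ref{ss}) gives $\|S'^{-1}\|=O(1)$ and
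\begin{equation}
\label{q}
Y(\mu)=S'[1+(\mu-z)q],\qquad q=\frac{1-\tilde SS}{2z}=\frac12G^\dagger[1+O(\delta)]G .
\end{equation}
Here $\|q\|=O(L)$, and the trace norm of $q$ is $O(\Tr Q)$. It follows that $\|Y^{-1}\|=O(1)$ and
\[
\partial_\mu\ln\det Y=\tfrac12\,[1+O(\delta)]\Tr Q .
\]
We choose $K_0$ so large that this last relative error is below $1/100$.

For $|\epsilon|,|\tilde\epsilon|\le1$ the source terms in (\ref{D}) have rank at most two and norm $O(\delta)$, so $D=[1+O(\delta)]\det Y$. By Cauchy's estimate, $(\mu-\nu)J$ is $\det Y(\nu)/\det Y(\mu)$ times an analytic function that is $O(1)$ and vanishes at $\mu=\nu$. Dividing by $x=\mu-\nu$ costs a factor $O(\ell)$ on the smaller region $|\mu|,|\nu|\le100/\ell$. There $J$ is analytic, and since $\Tr Q\ge M$,
\begin{equation}
\label{Jbound}
|J|\le O(\ell)\exp\left[-\frac M2\left(\re x-\frac{|x|}{100}\right)\right]\qquad\text{whenever } \re x\ge\frac{|x|}{100}.
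\end{equation}

Consider first the long-time limit. As $z\to0$ along the positive real axis, $z\mathcal L(z)\to\overline{P^{aa}}/N$ by non-degeneracy and bounded convergence. We may take this limit inside (\ref{LJ}), with the system held fixed. For $\mu$ bounded away from zero, $q$ is Hermitian and at least $1/4$, so $\mu Y(\mu)^{-1}$ is bounded and the integrand is at most a multiple of $\mu^{-2}$. For small $\mu$, property (iii) and $|\nu|\le z\le\mu$ bound $|J|$ by a multiple of $\mu$. The integrand is then bounded for $\mu\ge2z$, and the region $\mu<2z$ contributes a term of order $z$. The $\nu$ interval has length $2z$, so
\begin{equation}
\label{plateau}
\frac{\overline{P^{aa}}}{N}=\frac12\left\langle\int_0^\infty\frac{J(x,0,0)}{x}\,dx\right\rangle_\theta
=\left\langle\int_0^\infty\frac{g(x)^2\,dx}{\det(1+xQ/2)}\right\rangle_\theta .
\end{equation}
The part of this integral with $x>2/\ell$ is $O(L^2e^{-M/2\ell})$.

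Next consider short times, which are governed by $\re z=1/\ell$ and $|\im z|\le20/\ell$. On this segment $\|S\|,\|\tilde S\|\le e^{-1/2\ell}$. Hence the argument of $F$ in (\ref{L}) satisfies $\|T\|\le1-1/2\ell$ for all sources smaller than a fixed small multiple of $1/L\ell$. The ratio of determinants in (\ref{F}) is then at most $[1+(\lambda_1+\lambda_2)/2\ell]^{-M}$ in modulus. By Cauchy's estimate, the region $\lambda_1+\lambda_2>1$ contributes $O(\ell^4e^{-M/3\ell})$ to $\mathcal L$.

In the remaining triangle we put $\mu=z+\gamma x$ and $\nu=z-(1-\gamma)x$. The Jacobian cancels $1/(\mu-\nu)$, and the double integral in (\ref{LJ}) becomes $\int_0^{2z}dx\int_0^1d\gamma\,J$. We deform the $x$ path so that it runs along the real axis to $2/\ell$ and then vertically to $2z$. On the vertical part $\re x=2/\ell$ and $|x|\le41/\ell$, so (\ref{Jbound}) bounds its contribution by $O(e^{-M/2\ell})$. On the segment we thus have
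\begin{equation}
\label{model}
\mathcal L(z)=\mathcal L_0(z)+O(\ell^4e^{-M/3\ell}),\qquad
\mathcal L_0(z)=\left\langle R_{aa}\tilde R_{aa}+\frac{f(z)}{4z^2}\right\rangle_\theta,
\end{equation}
where
\begin{equation}
f(z)=\int_0^{2/\ell}dx\int_0^1d\gamma\;J\big(z+\gamma x,\;z-(1-\gamma)x,\;z\big).
\end{equation}
By (i) and (\ref{Jbound}), $f$ is analytic and $O(1)$ on the whole rectangle $|\re z|\le1/\ell$, $|\im z|\le20/\ell$. The only singularity of $\mathcal L_0$ there is a pole of order at most two at $z=0$, which is why the ramp is a straight line.

To compute $f'(0)$, note that by (ii) the third argument of $J$ does not contribute. On the first two arguments, $\partial_\mu+\partial_\nu=x^{-1}\partial_\gamma$. Therefore
\begin{equation}
\label{half}
\frac{\langle f'(0)\rangle_\theta}{4}
=\frac14\left\langle\int_0^{2/\ell}\frac{J(x,0,0)-J(0,-x,0)}{x}\,dx\right\rangle_\theta
=\frac{\overline{P^{aa}}}{2N}+O(L^2e^{-M/2\ell}),
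\end{equation}
where we used (iii) and (\ref{plateau}). The residue at the pole is half the long-time limit.

It remains to apply the running average. Since $p^{aa}(t)=2|U^t_{aa}|^2$,
\begin{equation}
\frac12\mathcal P_n^{aa}=\int_{1/\ell-i\pi}^{1/\ell+i\pi}\frac{dz}{2\pi i}\,\chi(z)^n\mathcal L(z),\qquad
\chi(z)=\frac1\ell\sum_{t=0}^{\ell-1}e^{zt}=\frac{e^{\ell z}-1}{\ell(e^z-1)}.
\end{equation}
For $|\re z|\le1/\ell$ we have $|\chi|\le e$. If also $20/\ell\le|\im z|\le\pi$, then $|e^z-1|\ge(2/\pi)e^{-1/2}|\im z|$ gives $|\chi|\le1/2$. On the line $\re z=-1/\ell$ we have $|\chi|\le2/3$, because $\ell\ge K_0$ is large.

As $|\mathcal L|\le2\ell$ on the contour, the part with $|\im z|>20/\ell$ contributes $O(\ell\,2^{-n})$. On the rest we replace $\mathcal L$ by $\mathcal L_0$, at a cost $O(\ell^3e^{n-M/3\ell})$. We then move the contour to the other three sides of the rectangle. There $\mathcal L_0=O(\ell^2)$ and $|\chi|\le2/3$, so these sides contribute $O[\ell(2/3)^n]$. The pole contributes $\langle f'(0)+\bar t_nf(0)\rangle_\theta/4$. For $n\le M/5\ell$ we have $e^{n-M/3\ell}\le(2/3)^n$. Together with (\ref{half}), this proves (\ref{line}) with $\kappa^{aa}=\langle f(0)\rangle_\theta/2$. Equation (\ref{main}) follows from $\bar t_{2n}=2\bar t_n$.

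We now compare the two formulas in a solvable example. Let $U_0$ consist of $m$ rotations $\left(\begin{smallmatrix}r&-\rho\\ \rho&r\end{smallmatrix}\right)$, with fixed $0<r<1$ and $\rho^2=1-r^2$, and of the identity on the other $N-2m$ states. The kick acts on everything except the first state of each pair, and $|a\rangle$ is one of these $m$ states. Then
\[
M=N-m,\qquad L=1+\frac1{1-r},\qquad \overline{U^t_{aa}}=r^{|t|}.
\]
Put $\sigma=(1-r^2)/|1-re^{i\theta}|^2$ and $\sigma_k=\langle\sigma^k\rangle_\theta$, so that $\sigma_2=(1+r^2)/(1-r^2)$ and $\sigma_3=(1+4r^2+r^4)/(1-r^2)^2$. The matrix $Q$ has $m$ eigenvalues $1+\sigma$, the rest being $1$, and $g(x)=\sigma/[1+x(1+\sigma)/2]$. Equation (\ref{plateau}) becomes
\begin{equation}
\label{example}
\overline{P^{aa}}=2N\left\langle\int_0^\infty\frac{\sigma^2\,dx}{(1+x)^{N-2m}\,[1+x(1+\sigma)]^{m+2}}\right\rangle_\theta .
\end{equation}
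For every $m$, Eq.~(\ref{main}) reproduces this value up to an error $O(Ne^{-c\tau})$, with $c>0$ depending only on $r$.

The case $m=1$ describes one recurring state in a random background, as for an isolated scar or a doorway state~\cite{doorway}. Expanding (\ref{example}) gives $\overline{P^{aa}}=2\sigma_2-6\sigma_3/N+O(N^{-2})$. To evaluate (\ref{ratio}) we take $\re z=1/\tau$ in (\ref{L}). The matrix $T$ is diagonal, and all its entries except $T_{11}$ equal $y=e^{-z}$. The matrix $V$ has the single entry
\[
\sum_jV_jw^j=-\frac{(1-r^2)w^2}{(1-rw)^2}.
\]
For $|T_{11}|\le1$, Eq.~(\ref{F}) gives
\[
\left|\frac{\partial^2F}{\partial T_{11}^2}\right|\le2\iint\frac{d\lambda_1\,d\lambda_2}{[1+(\lambda_1+\lambda_2)(1-|y|)]^{M-1}}=O(\tau^2/N^2).
\]
At $T_{11}=y$, symmetry and $\overline{|\Tr W^k|^2}=\min(k,M)$ give $\partial F/\partial T_{11}=M^{-1}\sum_{k\ge1}\min(1,M/k)\,y^{k-1}$. Hence
\begin{equation}
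\overline{|U^t_{aa}|^2}=r^{2t}+\frac1N\sum_{j\le t}|V_j|^2+O(\tau^2/N^2),\qquad 0\le t\le\tau .
\end{equation}
We have $\sum_j|V_j|^2=\sigma_2$ and $\sum_jj|V_j|^2=\sigma_2+\sigma_3$. For $\ln N\ll\tau\ll N^{1/3}$, Eq.~(\ref{ratio}) therefore equals $2\sigma_2-(2\sigma_2+4\sigma_3)/N+o(1/N)$, and
\begin{equation}
P^{aa}_{\rm ratio}-\overline{P^{aa}}=\frac{4r^2(2+r^2)}{(1-r^2)^2}\,\frac1N+o(1/N).
\end{equation}
Raising the cutoff within this range does not reduce the bias. In the same range the error of (\ref{main}) is smaller than every power of $1/N$.

For $m=N/2$ the difference appears at leading order. Equation (\ref{example}) gives
\begin{equation}
\overline{P^{aa}}=\frac{2N}{N+2}\left(2-\sqrt{1-r^2}\right)<4 .
\end{equation}
On the other hand, $\overline{|U^t_{aa}|^2}\ge r^{2|t|}$ implies $P^{aa}_{\rm ratio}\ge2\sigma_2-o(1)$ for $1\ll\tau\ll N$. This exceeds the true value for every $r>0$, by a factor that is unbounded as $r\to1$. The recurrences here modulate the density of states at leading order. The sum in (\ref{ratio}) ignores this, whereas the intercept accounts for it automatically.

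An example with chaotic classical dynamics is the Walsh-quantized baker's map~\cite{nz}. Here $N=d^k$ and $U_0(v_1\otimes\cdots\otimes v_k)=v_2\otimes\cdots\otimes v_k\otimes\mathcal Fv_1$, with $\mathcal F$ the $d$-point Fourier transform. We kick the strip in which the first digit takes a given value, so $M=N/d$. Then $A^k=\Omega^{\otimes k}$, where $\Omega$ is $\mathcal F$ with one column set to zero. If $\Omega$ has spectral radius below one, as it does for $d=2$, then $L\le k\sum_{j\ge0}\|\Omega^j\|=O(\ln N)$. Evolution for $O(\ln^2N)$ steps thus determines $\overline{P^{ab}}$ to any fixed order in $1/N$, for all pairs of states.

In summary, for maps randomized by a Haar kick on a subspace, the mean eigenstate intensity correlations are given with exponential accuracy by the intercept of the short-time ramp. The price is that the averaged input must be known on the scale $1/N$ of the ramp, and that $M$ must be large compared with $L\ln N$. We have not optimized $K_0$ and $K_1$. The proof concerns ensemble means in the unitary class. Time reversal invariant systems, where the ramp is curved, and higher moments such as $\overline{(P^{ab})^2}$ remain to be treated.

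\end{document}
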